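\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\U}{\mathcal U}
\newcommand{\1}{\mathbf 1}

\begin{document}

\begin{center}
{\LARGE\bf Solvability of Anticipating Linear Stochastic Systems\\[1mm] Driven by a L\'evy Process}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
\noindent
We ask when a linear system of Skorohod equations with constant coefficients, driven by a L\'evy process, has an integrable solution for every bounded anticipating initial condition. We prove that the diffusion matrices and the directions in which the jumps have infinite variation must be simultaneously diagonalizable over the reals, the latter with nonnegative eigenvalues. The condition is also sufficient for Brownian noise, for L\'evy processes with independent components and for isotropic ones. For Brownian noise we then find how regular the initial condition must be when the condition fails. Without drift there are three cases: finitely many Malliavin derivatives, decay $\exp(-cn^{1/4})$ of the Wiener chaos expansion, and decay $\exp(-cn^{1/2})$. Both exponents are sharp. Non-commuting symmetric matrices belong to the second case. For them, a generic bounded initial condition with bounded derivatives of all orders has no integrable solution on any time interval.
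\end{abstract}

\section{Introduction}

The purpose of this paper is to decide when the linear system
\begin{equation}\label{main}
X_t=X_0+\int_0^tBX_s\,ds+\sum_{k=1}^m\int_0^tA_kX_s\,\delta W^k_s+\int_0^t\!\!\int V(y)X_s\,\delta\tilde N(s,y),\qquad 0\le t\le T,
\end{equation}
has a solution. The unknown takes values in $\R^d$, the coefficients $B$, $A_k$ and $V(y)$ are real $d\times d$ matrices, $W$ is a Brownian motion in $\R^m$, and $\tilde N$ is an independent compensated Poisson measure with L\'evy measure $\nu$. The initial condition may depend on the whole path of the noise. Both stochastic integrals are Skorohod integrals.

For deterministic $X_0$, the It\^o isometry and Picard iteration solve (\ref{main}) for all matrices. For anticipating $X_0$ the iteration loses a Malliavin derivative at each step (see \cite{Nu}), and other methods are needed.

In dimension one, Buckdahn \cite{B1,B3} solved the linear equation on Wiener space by anticipating Girsanov transformations, for every bounded $X_0$ and with random coefficients. He also found local solutions of nonlinear equations \cite{B2}. Le\'on, M\'arquez-Carreras and Vives \cite{LMV} carried the linear theory over to the canonical L\'evy space, with jumps of finite variation that are integrated pathwise. For anticipating equations on Poisson space, see Picard \cite{Pi} and Privault \cite{Pr}.

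For systems there is no single transformation of the probability space to work with. Buckdahn and Nualart \cite{BN} represent the solution as a Wick product, which a priori is a generalized random variable. They obtain a true process when there is one constant diffusion matrix with real eigenvalues and $X_0$ is sufficiently differentiable. Buckdahn, Malliavin and Nualart \cite{BMN} continue the study of linear systems. We know of no earlier result that identifies the systems to which the scalar theory extends, or the regularity that the other systems require. We address both questions.

Our first result, Theorem \ref{th1}, says that the scalar theory extends only to systems whose noise decouples. If (\ref{main}) is solvable for all bounded $X_0$, then the $A_k$ and the directions of infinite variation of $V$ are diagonal in one real basis, and these directions have nonnegative entries. This holds for every L\'evy measure. The converse holds under a hypothesis that covers Brownian noise, independent components and isotropic noise. It allows integrable $X_0$ and anticipating Lipschitz perturbations with no Malliavin regularity. Corollary \ref{cor} shows that the obstruction persists for nonlinear systems near an equilibrium.

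Our second result, Theorem \ref{th2}, concerns $V=0$ and $B=0$. Let $J_n$ be the projection on the $n$th Wiener chaos. The two theorems give the following complete list, where each line excludes the previous ones.
\begin{center}
\begin{tabular}{l|l}
Matrices $A_1,\dots,A_m$ & Requirement on $X_0$\\ \hline
simultaneously diagonalizable, real spectrum & integrability\\
simultaneously triangularizable, real spectrum & finitely many derivatives\\
all products of matrices $e^{i\beta A_k}$ have spectral radius $1$ & $\|J_nX_0\|_2\lesssim\exp(-cn^{1/4})$\\
all other families & $\|J_nX_0\|_2\lesssim\exp(-cn^{1/2})$
\end{tabular}
\end{center}
The third line contains all non-commuting symmetric matrices, and finite-dimensional theory does not predict it. If $X_0=f(W_T)$, the ansatz $X_t=u(t,W_T)$ leads to $du+\sum_kA_k\partial_ku\,dt=\sum_kA_ku\,dW^k$. For symmetric $A_k$ this system is well posed in $L^2(\R^m)$. Brenner \cite{Br} proved that a symmetric hyperbolic system is well posed in $L^p$, $p\neq2$, only if its matrices commute. That is the closest deterministic result, but the failure there is a finite loss of derivatives, and bounded data still have locally square integrable solutions. On Wiener space no number of derivatives is enough.

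The mechanism is as follows. An oscillating initial condition can rotate the vector $X_t$, and the rotation can depend on the next increment of $W$. Doing this $n$ times costs a chaos order of about $n^2$ and gains a factor $(1+cn^{-1/2})^n$. To make this rigorous we use Hilbert space valued test functionals, which Grothendieck's inequality permits, and which multiply over disjoint time intervals. A similar multiplicativity underlies the parallel repetition of XOR games \cite{CSUU}. The matching upper bound uses the Segal--Bargmann transform in the form of \cite{GM}, and a greedy partition of time in the style of \cite{CLL}. The sufficiency of the second and fourth requirements is in the spirit of \cite{BN,BMN}. The main new points are the necessity statements and the exponent $1/4$.

Throughout, $A_k$ and $V$ are deterministic, so the scalar results of \cite{B1,LMV} on random diffusion coefficients are not special cases of ours. As in \cite{LMV}, solutions are integrable processes on a deterministic time interval.

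Section 2 fixes the framework and lists the known results that we use. Section 3 states the hypotheses and introduces the test matrices. Theorem \ref{th1} is proved in Section 4 and Theorem \ref{th2} in Section 5. A moment estimate for an adapted equation is left to the Appendix.

\section{Preliminaries}

We write $|\cdot|$ for Euclidean and operator norms, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Real parts, imaginary parts and conjugates of matrices are taken entry by entry. The constants $c,C>0$ may change from line to line.

\subsection{Canonical L\'evy space}

Let $\nu$ be a L\'evy measure on $\R^q\setminus\{0\}$, and assume that $\int|V|^2d\nu<\infty$. A Borel set $O\subset\R^q$ is \emph{admissible} if it is bounded away from the origin. Thus $V$ is integrable on admissible sets.

We take $\Omega=\Omega_W\times\Omega_N$, as in \cite{SUV,LMV}. The first factor consists of the continuous paths $[0,T]\to\R^m$ that start at $0$. The second consists of the counting measures on $[0,T]\times(\R^q\setminus\{0\})$ that are finite on $[0,T]\times O$ for admissible $O$. The measure $P$ is the product of Wiener measure and the Poisson law of intensity $ds\,\nu(dy)$.

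Elements of $\Omega$ can be added. Let $\varepsilon_{s,y}$ be the element made of the zero path and the single point $(s,y)$, and put $D_{s,y}F(\omega)=F(\omega+\varepsilon_{s,y})-F(\omega)$. We use two facts about a bounded measurable $F$ that vanishes almost surely.

\begin{itemize}
\item[(P1)] For almost every $(s,y)$, $D_{s,y}F=0$ a.s. This follows from Mecke's formula \cite{LP}.
\item[(P2)] Let $a\in\R^m$ and $0\le v\in L^2(\nu)$. Let $\pi_{s,t}$ be the law on $\Omega$ of the path $a\int_0^\cdot\1_{[s,t]}(r)dr$ together with a Poisson measure of intensity $\1_{[s,t]}(r)v(y)\,dr\,\nu(dy)$. Then $\Pi_{s,t}F(\omega):=\int F(\omega+\omega')\pi_{s,t}(d\omega')$ vanishes a.s.
\end{itemize}
Fact (P2) follows from the Cameron--Martin theorem and from the criterion for absolute continuity of Poisson laws \cite{Ta}, since $\int(\sqrt{1+v}-1)^2d\nu<\infty$.

\subsection{Skorohod integrals and solutions}

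A \emph{character} is a functional
$$\chi=\exp\Big(i\int_0^Th(s)\cdot dW_s+i\int\phi\,dN\Big),$$
where $h$ is an $\R^m$-valued step function and $\phi(s,y)$ is real, bounded, Borel and zero for $y$ outside an admissible set. Characters satisfy $\chi(\omega+\omega')=\chi(\omega)\chi(\omega')$. They form a multiplicative class that generates the $\sigma$-field, so they determine finite signed measures on $\Omega$.

The Skorohod integrals are the adjoints of the Malliavin derivative $D^W$ and of $D$. Since $D^W_s\chi=ih(s)\chi$ and $D_{s,y}\chi=(e^{i\phi(s,y)}-1)\chi$, testing (\ref{main}) with $\chi$ gives
\begin{equation}\label{weak}
\E[\chi X_t]=\E[\chi X_0]+\int_0^t(B+\Lambda_\chi(s))\E[\chi X_s]\,ds,
\end{equation}
where
$$\Lambda_\chi(s)=i\sum_kh_k(s)A_k+\int(e^{i\phi(s,y)}-1)V(y)\,\nu(dy).$$
A \emph{solution on $[0,T']$}, where $0<T'\le T$, is a process $X\in L^1([0,T']\times\Omega;\R^d)$ that satisfies (\ref{weak}) for every character and almost every $t\le T'$. Other Skorohod equations are understood in the same way. By trigonometric approximation, it is equivalent to test with all $C_b^\infty$ functions of finitely many integrals $\int h\cdot dW$ and $\int\phi\,dN$.

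Let $\Phi_{s,t}(\chi)$ solve $\partial_t\Phi=(B+\Lambda_\chi(t))\Phi$ with $\Phi_{s,s}=\Id$. Then (\ref{weak}) is equivalent to
\begin{equation}\label{mult}
\E[\chi X_t]=\Phi_{0,t}(\chi)\,\E[\chi X_0]\qquad\text{for a.e. }t.
\end{equation}
In particular, (\ref{main}) has at most one solution.

\subsection{Wiener chaos}

In this subsection $\nu=0$. Let $P_\tau=\sum_ne^{-\tau n}J_n$ be the Ornstein--Uhlenbeck semigroup. We use the following standard facts \cite{Ja,Nu}. For $F$ in the $n$th chaos and $s\ge2$,
\begin{equation}\label{hyp}
\|F\|_s\le(s-1)^{n/2}\|F\|_2 .
\end{equation}
By Mehler's formula, $P_\tau$ factorizes on products of functionals of the noise in disjoint time intervals, and
\begin{equation}\label{mehler}
\big\|\,|(D^W)^jP_\tau f|\,\big\|_\infty\le\sqrt{j!}\,(e^{2\tau}-1)^{-j/2}\|f\|_\infty .
\end{equation}
Here derivatives carry the Hilbert--Schmidt norm. For a character, $n\mapsto\|J_n\chi\|_2^2$ is the Poisson distribution of mean $\int|h|^2$. Therefore
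\begin{equation}\label{smooth}
\|P_\tau\chi-\chi\|_2\le\tau\Big(1+\int_0^T|h|^2ds\Big).
\end{equation}

Let $\D^\infty_b$ be the Fr\'echet space of bounded random variables with bounded Malliavin derivatives of all orders. For $0<\theta<1$ and $c>0$, let $\mathcal G^\theta_c$ be the Banach space with norm $\sum_ne^{cn^\theta}\|J_nF\|_2$. The Cauchy--Schwarz inequality and a maximization in $n$ give
\begin{equation}\label{gev}
\|P_\tau f\|_{\mathcal G_c^\theta}\le C_{c,\theta}\sup_ne^{2cn^\theta-\tau n}\|f\|_2\le C_{c,\theta}\exp\big((2c)^{\frac1{1-\theta}}\tau^{-\frac\theta{1-\theta}}\big)\|f\|_2 .
\end{equation}
A random vector belongs to one of these spaces if its coordinates do.

\subsection{Two theorems of functional analysis}

The open mapping theorem \cite[Theorem 2.11]{Ru} says that a continuous linear map between Fr\'echet spaces is onto and open if its range is not meagre.

Grothendieck's inequality \cite{Ps} says that there is a universal constant $K_G$ such that every bounded bilinear form $\mathfrak b$ on $L^\infty(\Omega;\C)\times L^\infty(\Omega;\C)$ satisfies
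\begin{equation}\label{GT}
\Big|\sum_j\mathfrak b(f_j,g_j)\Big|\le K_G\|\mathfrak b\|\,\Big\|\sum_j|f_j|^2\Big\|_\infty^{1/2}\Big\|\sum_j|g_j|^2\Big\|_\infty^{1/2}
\end{equation}
for all finite families $(f_j)$ and $(g_j)$.

\section{Hypotheses and test matrices}

Let $\mathcal C_0$ be the set of all limits
$$\lim_{n\to\infty}\epsilon_n\int_{O_n}V\,d\nu,\qquad\epsilon_n\downarrow0,\quad O_n\text{ admissible},$$
and let $\mathcal C$ be the closed convex cone that it generates. We call $\mathcal C$ the \emph{cone of directions of infinite variation}. It is $\{0\}$ exactly when $\int|V|d\nu<\infty$. We consider the following hypotheses.

\begin{itemize}
\item[\bf(H1)] In some basis of $\R^d$, all the $A_k$ are diagonal, and all elements of $\mathcal C$ are diagonal with nonnegative entries.
\item[\bf(H2)] $\int\operatorname{dist}(V(y),\mathcal C)\,\nu(dy)<\infty$.
\item[\bf(H3)] The $\R^d$-valued functions $b(s,\omega,x)$ and $w(s,y,\omega,x)$ are jointly measurable, and
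$$|b(s,x)-b(s,x')|+\int|w(s,y,x)-w(s,y,x')|\,\nu(dy)\le C|x-x'|,$$
$$\E\int_0^T\Big(|b(s,0)|+\int|w(s,y,0)|\,\nu(dy)\Big)ds<\infty.$$
\end{itemize}

\noindent{\bf Remark.} Hypothesis (H2) holds automatically in the following cases.
\begin{enumerate}
\item $\int|V|d\nu<\infty$. This includes Brownian noise.
\item $V(y)=\sum_ky_kV_k$ and the jump process has independent components. This includes every square integrable real L\'evy process. The cone is generated by the $V_k$ with $\int y_k^+d\nu=\infty$ and the $-V_k$ with $\int y_k^-d\nu=\infty$.
\item $V$ is linear and $\nu=\lambda(d\vartheta)\varrho(dr)$ in polar coordinates, as for isotropic and truncated stable processes. If $\int r\,\varrho(dr)=\infty$, the cone is generated by $V(\operatorname{supp}\lambda)$.
\item $d=1$. Then (H1) means that $\int V^-d\nu<\infty$.
\end{enumerate}
If $\nu$ is symmetric, $V$ is odd and $\int|V|d\nu=\infty$, then $\mathcal C=-\mathcal C\ne\{0\}$, and (H1) fails.

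\medskip

A character is \emph{carried by} an interval $I=[s,t]$ if $h$ and $\phi$ vanish for times outside $I$. For a finite linear combination $g=\sum_lc_l\chi_l$ of such characters, define the random matrix
$$\U_Ig=\sum_lc_l\,\chi_l\,\Phi_{s,t}(\chi_l).$$
A \emph{test on $I$} is a finite family $(g_j)$ of such combinations with $\sum_j|g_j|^2\le1$. Its \emph{matrix} and its \emph{smoothed matrix} are
$$M=\sum_j\E[\bar g_j\,\U_Ig_j],\qquad M^\tau=\sum_j\E[(P_\tau\bar g_j)\,\U_Ig_j].$$
We use $\tau>0$ only when $\nu=0$, and we put $P_0f=f$ and $M^0=M$ in all cases. These matrices do not change when the test is translated in time.

\begin{lemma}\label{prod}
Let $(g_j)$ and $(g'_l)$ be tests on $[s,t]$ and $[t,u]$, with smoothed matrices $M^\tau$ and $M'^\tau$. Then $(g_jg_l')$ is a test on $[s,u]$, with smoothed matrix $M'^\tau M^\tau$.
\end{lemma}

\begin{proof}
We have $\sum_{j,l}|g_jg'_l|^2\le1$ and $\U_{[s,u]}(g_jg'_l)=(\U_{[t,u]}g_l')(\U_{[s,t]}g_j)$. Now use the factorization of $P_\tau$ and the independence of the noise in the two intervals.
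\end{proof}

\begin{lemma}\label{bound}
Let $\mathcal X$ be a Fr\'echet space continuously embedded in $L^1(\Omega)$. Suppose that the set of $X_0\in\mathcal X^d$ for which (\ref{main}) has a solution on $[0,T']$ is not meagre. Then there is a continuous seminorm $p$ on $\mathcal X$ with the following property. If $\tau\ge0$ and $P_\tau$ maps $L^\infty(\Omega)$ into $\mathcal X$, then every test on an interval of length at most $T'/2$ satisfies
$$|M^\tau|\le\sup_{\|f\|_\infty\le1}p(P_\tau f).$$
\end{lemma}

\begin{proof}
The pairs $(X_0,X)$, where $X$ is a solution, form a closed subspace of $\mathcal X^d\times L^1([0,T']\times\Omega;\R^d)$. Its projection on $\mathcal X^d$ is injective and has non-meagre range. By the open mapping theorem, every $X_0\in\mathcal X^d$ has a solution, and $X_0\mapsto X$ is continuous.

For $t\le T'/2$ put
$$R_tX_0=\frac2{T'}\int_{T'/2}^{T'}e^{-(s-t)B}X_s\,ds.$$
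The operators $R_t:\mathcal X^d\to L^1(\Omega;\R^d)$ are equicontinuous. If $\chi$ is carried by $[0,t]$ and $s\ge t$, then $\Phi_{0,s}(\chi)=e^{(s-t)B}\Phi_{0,t}(\chi)$. So (\ref{mult}) gives
$$\E[g\,R_tX_0]=\E[(\U_{[0,t]}g)X_0]$$
for all combinations $g$ of such characters.

Extend $R_t$ by complex linearity, and let $(e_a)$ be the standard basis. For a test on $[0,t]$, the $(a,a')$ entry of $M^\tau$ equals $\sum_j\mathfrak b(\bar g_j,g_j)$, where
$$\mathfrak b(f,g)=\E\big[g\;e_a\cdot R_t\big((P_\tau f)e_{a'}\big)\big].$$
This form is defined on all of $L^\infty\times L^\infty$. Its norm is at most $\sup_{\|f\|_\infty\le1}p(P_\tau f)$, for a continuous seminorm $p$ that does not depend on $t$ or $\tau$. Apply (\ref{GT}), and multiply $p$ by a constant.
\end{proof}

We need only two kinds of test. A \emph{control} is a pair $(h,\phi)$ that does not depend on time. Its \emph{symbol} is the corresponding constant matrix $\Lambda$. Switching it on during $I$ gives a character $\chi_I$. The first kind of test is the single character $\chi_I$, whose matrix is
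\begin{equation}\label{single}
e^{|I|(B+\Lambda)}.
\end{equation}
The second kind applies a rotation on one of two branches only.

\begin{lemma}\label{two}
Let $I_1,I_2,I_3$ be consecutive intervals of lengths $\rho,\epsilon,\rho$. Take two controls, with characters $\chi,\chi'$ and symbols $\Lambda,\Lambda'$. Put $u=e^{-i\pi/4}$ and
$$g_+=\re(u\chi_{I_2}),\qquad g_-=\chi'_{I_1}\,\im(u\chi_{I_2})\,\overline{\chi'_{I_3}}.$$
Then $(g_+,g_-)$ is a test, and its matrix is
\begin{equation}\label{twoM}
M=\tfrac12e^{\rho B}\re[(1+\kappa)\Phi]\,e^{\rho B}+\tfrac12\bar\Gamma\re[(1-\kappa)\Phi]\,\Gamma,
\end{equation}
where $\Phi=e^{\epsilon(B+\Lambda)}$, $\Gamma=e^{\rho(B+\Lambda')}$ and $\kappa=-i\,\E[\chi_{I_2}^2]$.
\end{lemma}

\begin{proof}
Clearly $|g_+|^2+|g_-|^2=1$. The coefficients of (\ref{main}) are real, so $\Lambda_{\bar\chi}=\overline{\Lambda_\chi}$. Write $z=u\chi_{I_2}$. Then $\U_{I_2}\re z=\re(z\Phi)$ and $\U_{I_2}\im z=\im(z\Phi)$. Since $|z|=1$ and $\E z^2=\kappa$,
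$$\E[\re z\,\re(z\Phi)]=\tfrac12\re[(1+\kappa)\Phi],\qquad\E[\im z\,\im(z\Phi)]=\tfrac12\re[(1-\kappa)\Phi].$$
The outer intervals contribute factors of the form (\ref{single}), by independence.
\end{proof}

\section{Existence and uniqueness of solution for bounded initial conditions}

This section is devoted to the following theorem. Its second part concerns the more general equation
\begin{equation}\label{semi}
X_t=X_0+\int_0^tb(s,X_s)ds+\sum_k\int_0^tA_kX_s\,\delta W_s^k+\int_0^t\!\!\int\big[V(y)X_s+w(s,y,X_s)\big]\,\delta\tilde N(s,y).
\end{equation}

\begin{theorem}\label{th1}
\begin{itemize}
\item[(a)] Suppose that (H1) fails. Then the initial conditions for which (\ref{main}) has a solution on some interval $[0,T']$, $T'>0$, form a meagre subset of $L^\infty(\Omega;\R^d)$.
\item[(b)] Assume (H1), (H2) and (H3). Then (\ref{semi}) has a unique solution on $[0,T]$ for every $X_0\in L^1(\Omega;\R^d)$. Two solutions satisfy $\E|X_t-X_t'|\le C\,\E|X_0-X_0'|$.
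\end{itemize}
In particular, under (H2), equation (\ref{main}) is solvable for all bounded initial conditions if and only if (H1) holds.
\end{theorem}

\noindent{\bf Remark.} The criterion does not involve $B$. It fails for the scalar equation $dX=X\,\delta L$ when $L$ is a Cauchy process with its large jumps removed. It also fails for the Brownian system with
\begin{equation}\label{pauli}
A_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Steps 1 and 2 prove (a), and Step 3 proves (b).

\medskip\noindent{\bf Step 1.} Suppose that the set in (a) is not meagre. Then it is not meagre for some fixed $T'$ of the form $T/n$. Let $\mathcal M$ be the closure in $[0,T'/2)\times\C^{d\times d}$ of the set of pairs $(|I|,M)$, where $M$ is the matrix of a test on $I$. Lemma \ref{bound}, with $\mathcal X=L^\infty$ and $\tau=0$, gives a constant $K$ such that
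\begin{equation}\label{K}
|M|\le K\qquad\text{for all }(t,M)\in\mathcal M.
\end{equation}
By Lemma \ref{prod}, if $(t,M)$ and $(t',M')$ are in $\mathcal M$ and $t+t'<T'/2$, then $(t+t',M'M)\in\mathcal M$. Hence $\mathcal M_0=\{M:(0,M)\in\mathcal M\}$ is a bounded semigroup.

Let $\mathcal H=\{A_1,\dots,A_m\}\cup\mathcal C_0$. For $H\in\mathcal H$ and $\beta\in\R$ there are controls with symbols $\Lambda_n$, and times $t_n\to0$, such that
\begin{equation}\label{kick}
t_n\Lambda_n\to i\beta H.
\end{equation}
For $H=A_k$, take $h=n\beta e_k$, $\phi=0$ and $t_n=1/n$. For $H=\lim\epsilon_n\int_{O_n}Vd\nu$, take $h=0$, $\phi=\beta\sqrt{\epsilon_n}\,\1_{O_n}$ and $t_n=\sqrt{\epsilon_n}$.

By (\ref{single}), $e^{i\beta H}\in\mathcal M_0$. So the group generated by these matrices is bounded, and it preserves some Hermitian inner product on $\C^d$. Every $H\in\mathcal H$ is self-adjoint for this inner product.

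For $H\in\mathcal C_0$ and $s>0$, take instead $\phi=\pi\1_{O_n}$ and $t_n=s\epsilon_n/2$. Then $t_n\Lambda_n\to-sH$, so $|e^{-sH}|\le K$ for all $s>0$. Thus the eigenvalues of $H$ are nonnegative.

\medskip\noindent{\bf Step 2.} We show that any two matrices $H,H'\in\mathcal H$ commute. Fix $\beta\in\R$ and put $\gamma=e^{i\beta H'}$, so that $\bar\gamma=\gamma^{-1}$. Fix also a control with symbol $\Lambda$ and a small $\epsilon>0$.

In Lemma \ref{two}, let $\rho\to0$ and choose $\Lambda'$ by (\ref{kick}), so that $\Gamma\to\gamma$. We obtain $(\epsilon,M_\epsilon)\in\mathcal M$, where
$$M_\epsilon=\tfrac12\re[(1+\kappa)\Phi]+\tfrac12\gamma^{-1}\re[(1-\kappa)\Phi]\,\gamma.$$
As $\epsilon\to0$ with the control fixed, $\kappa=-i+O(\epsilon)$ and $\Phi=\Id+\epsilon(B+\Lambda)+O(\epsilon^2)$. The two terms $\pm\frac12(\re\kappa)\Id$ cancel. Therefore $M_\epsilon=\Id+\epsilon L+O(\epsilon^2)$, with
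$$L=\tfrac12(B+\re\Lambda+\im\Lambda)+\tfrac12\gamma^{-1}(B+\re\Lambda-\im\Lambda)\gamma.$$
For $t<T'/2$ we have $M_{t/n}^n\to e^{tL}$, so $(t,e^{tL})\in\mathcal M$.

Now let $s>0$, and use (\ref{kick}) to choose $\Lambda=\Lambda_n$ and $t=t_n$ with $t_n\Lambda_n\to2isH$. Then $tL\to s(H-\gamma^{-1}H\gamma)$, and (\ref{K}) yields
$$\big|\exp\big(s(H-\gamma^{-1}H\gamma)\big)\big|\le K\qquad\text{for all }s>0.$$
The matrix $H-\gamma^{-1}H\gamma$ is self-adjoint for the inner product of Step 1. It has trace zero and, by this bound, no positive eigenvalue. So it vanishes. Differentiating at $\beta=0$ gives $HH'=H'H$.

Thus $\mathcal H$ is a commuting family of real matrices, each diagonalizable with real eigenvalues. It is therefore diagonal in one basis of $\R^d$. The elements of $\mathcal C_0$ have nonnegative entries in this basis, and so do those of $\mathcal C$. Hence (H1) holds, which proves (a).

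\medskip\noindent{\bf Step 3.} Assume (H1)--(H3). Let $V^0(y)$ be the point of $\mathcal C$ nearest to $V(y)$ in the Hilbert--Schmidt norm. Then $V^0\in L^2(\nu)$ and $V-V^0\in L^1(\nu)$, so the term $(V-V^0)x$ can be absorbed in $w$. After a change of basis we may therefore assume that $A_k=\operatorname{diag}(a_k^j)$ and $V=\operatorname{diag}(v^j)$, with $v^j\ge0$.

Let $\Pi^j_{s,t}$ be the operator in (P2) for $a=(a^j_k)_k$ and $v=v^j$. The formula for the characteristic functional of a Poisson measure gives
\begin{equation}\label{eig}
\Pi^j_{s,t}\chi=\exp\Big(\int_s^t\Lambda_\chi(r)_{jj}\,dr\Big)\chi .
\end{equation}
Given $X\in L^1([0,T]\times\Omega;\R^d)$, define finite signed measures $\mu_t^j$ on $\Omega$ by
\begin{align*}
\int F\,d\mu_t^j={}&\E[X_0^j\,\Pi^j_{0,t}F]+\int_0^t\E[b^j(s,X_s)\,\Pi^j_{s,t}F]\,ds\\
&+\int_0^t\!\!\int\E[w^j(s,y,X_s)\,\Pi^j_{s,t}D_{s,y}F]\,\nu(dy)\,ds,
\end{align*}
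for bounded measurable $F$. By (P1) and (P2), the right side vanishes when $F=0$ a.s. So $\mu^j_t$ has a density $\mathcal T(X)^j_t$ with respect to $P$, and we choose it jointly measurable in $(t,\omega)$.

The operators $\Pi^j_{s,t}$ do not increase the supremum norm, and $D_{s,y}$ at most doubles it. By (H3), $\mathcal T$ maps $L^1([0,T]\times\Omega;\R^d)$ into itself. If $\mathcal T'$ corresponds to the initial condition $X_0'$, then
\begin{equation}\label{contr}
\E|\mathcal T(X)_t-\mathcal T'(X')_t|\le C\,\E|X_0-X_0'|+C\int_0^t\E|X_s-X_s'|\,ds .
\end{equation}
Hence $\mathcal T$ is a contraction for the norm $\int_0^Te^{-2Ct}\E|X_t|dt$, and it has a unique fixed point.

By (\ref{eig}) and variation of constants, $X$ solves (\ref{semi}) if and only if $\E[\chi X^j_t]=\int\chi\,d\mu_t^j$ for all $j$, all $\chi$ and a.e. $t$. Since characters determine measures, this means that $X=\mathcal T(X)$. The stability bound follows from (\ref{contr}) and Gronwall's lemma.
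\end{proof}

\begin{corollary}\label{cor}
Let $b,\sigma_1,\dots,\sigma_m:\R^d\to\R^d$ be Lipschitz maps that vanish at $0$ and are differentiable there. Suppose that for some $p>1$ and $K>0$, and for all $X_0$ with $\|X_0\|_\infty$ small, the equation
$$X_t=X_0+\int_0^tb(X_s)ds+\sum_k\int_0^t\sigma_k(X_s)\,\delta W^k_s$$
has a solution with $\|X\|_{L^p([0,T]\times\Omega)}\le K\|X_0\|_\infty$. Then the Jacobian matrices $\sigma_k'(0)$ are simultaneously diagonalizable over $\R$.
\end{corollary}

\begin{proof}
Fix a bounded $X_0$, and let $\epsilon Y^\epsilon$ be such a solution with initial condition $\epsilon X_0$. The family $Y^\epsilon$ is bounded in $L^p$. So it is uniformly integrable, and it converges weakly to some $Y$ along a sequence $\epsilon\to0$. Uniform integrability gives $\epsilon^{-1}\sigma_k(\epsilon Y^\epsilon)-\sigma_k'(0)Y^\epsilon\to0$ in $L^1$, and likewise for $b$. Integrate the tested equation against a bounded function of $t$ and pass to the limit. Then $Y$ solves (\ref{main}) with $A_k=\sigma'_k(0)$, $B=b'(0)$ and $V=0$. Since $X_0$ is arbitrary, Theorem \ref{th1}(a) applies.
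\end{proof}

\section{Sharp regularity of the initial condition}

From now on $\nu=0$. Let $G$ be the group generated by the matrices $e^{i\beta A_k}$, for $\beta\in\R$ and $1\le k\le m$. We say that the system is
\begin{itemize}
\item of \emph{type I} if, in some basis of $\C^d$, all the $A_k$ are upper triangular with real diagonal;
\item of \emph{type III} if some element of $G$ has spectral radius greater than $1$;
\item of \emph{type II} in all other cases.
\end{itemize}
Types I and III exclude each other. Symmetric matrices generate a unitary group, and they can be simultaneously triangularized only if they commute. So non-commuting symmetric matrices, such as (\ref{pauli}), are of type II. Our aim is now the following result.

\begin{theorem}\label{th2}
Let $B=0$. For a system of type I, equation (\ref{main}) has a unique solution on $[0,T]$ for every $X_0\in\D^{2d,2}$. For the other types, put
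$$\theta=\tfrac14\ \text{ in type II},\qquad\theta=\tfrac12\ \text{ in type III}.$$
Then there are constants $0<c_1<c_2$, depending on $T$ and the $A_k$, such that:
\begin{itemize}
\item[(a)] every $X_0\in\mathcal G^\theta_{c_2}$ has a unique solution on $[0,T]$;
\item[(b)] the initial conditions with a solution on $[0,T]$ are meagre in $\D_b^\infty\cap\mathcal G^\theta_{c_1}$;
\item[(c)] the initial conditions with a solution on some interval $[0,T']$, $T'>0$, are meagre in $\D_b^\infty$, and also in $\D_b^\infty\cap\mathcal G_1^{\theta'}$ for every $0<\theta'<\theta$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} We keep $B$ in the proofs. They give (b) and (c) for every $B$. They give (a) for every $B$ if the system is of type III or the $A_k$ are symmetric. In these cases the constants also depend on $B$.

\medskip

We begin with an algebraic lemma. Its first part is a classical argument of Burnside.

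\begin{lemma}\label{alg}
Suppose that the system is not of type III. Then, in some basis of $\C^d$, the $A_k$ are block upper triangular with Hermitian diagonal blocks. If the system is of type II, there are $k$, $l$ and $\beta$ such that $A_k-\gamma^{-1}A_k\gamma$ has a positive eigenvalue, where $\gamma=e^{i\beta A_l}$.
\end{lemma}

\begin{proof}
Take a maximal chain of $G$-invariant subspaces of $\C^d$. On each successive quotient $G$ acts irreducibly. By Burnside's theorem, its image contains a basis $\gamma_1,\gamma_2,\dots$ of the full matrix algebra of the quotient. For $\gamma$ in the image, all eigenvalues of $\gamma\gamma_j$ have modulus at most $1$, so $|\operatorname{tr}(\gamma\gamma_j)|\le d$. These traces are linear coordinates of $\gamma$. Thus the image is bounded, and it preserves an inner product. This gives the block form.

If the diagonal blocks commute in each position, they can be diagonalized together, and the system is of type I. Otherwise, for suitable $k$, $l$ and $\beta$, some diagonal block of $A_k-\gamma^{-1}A_k\gamma$ is nonzero. That block is Hermitian with trace zero, so it has a positive eigenvalue.
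\end{proof}

Let $Q$ and $Q'$ be independent Brownian motions in $\R^m$, and put $Z=(Q+iQ')/\sqrt2$. Consider the adapted matrix equation
\begin{equation}\label{Psi}
d\Psi_t=B\Psi_t\,dt+\sum_kA_k\Psi_t\,dZ_t^k,\qquad\Psi_0=\Id .
\end{equation}
Write $\E'=\E[\,\cdot\,|Q]$, and define the mixed norm $\|Y\|_{2,r}=\|(\E'|Y|^r)^{1/r}\|_2$. The next estimate is proved in the Appendix.

\begin{proposition}\label{mixed}
For $r\ge4$ and $t\le T$, with $C$ independent of $r$ and $t$,
$$\|\Psi_t\|_{2,r}\le\begin{cases}Cr^{d-1}&\text{in type I, if }B=0,\\ C\exp(Cr^{1/3})&\text{in type II, if $B=0$ or the $A_k$ are symmetric},\\ C\exp(Cr)&\text{in all cases.}\end{cases}$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th2}]
Uniqueness follows from (\ref{mult}). The rest of the proof has four steps.

\medskip\noindent{\bf Step 1.} We construct the solution when $X_0$ lies in the $n$th chaos. For $h\in L^2([0,T];\C^m)$ write $W(h)=\int_0^Th\cdot dW$, and similarly for other processes. Put $\mathcal E(h)=\exp(W(h)-\frac12\int h\cdot h)$.

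We have $\langle Z^k,Z^l\rangle=0$ and $\langle Z^k,\bar Z^l\rangle_t=\1_{k=l}\,t$. Hence the formula $\mathcal S\mathcal E(h)=e^{Z(h)}$ extends to a linear isometry $\mathcal S$ from $L^2(\Omega;\C)$ into the $L^2$ space of $(Q,Q')$. This is the Segal--Bargmann transform. Expanding in powers of $h$ shows that it maps the $n$th chaos into the $n$th chaos.

We claim that, for every character $\chi=e^{iW(h)}$ and every $F\in L^2(\Omega;\C)$,
\begin{equation}\label{inter}
\E\big[\overline{\mathcal S\bar\chi}\;\Psi_t\,\mathcal SF\big]=\Phi_{0,t}(\chi)\,\E[\chi F].
\end{equation}
Both sides are continuous in $F$, so we may take $F=\mathcal E(k)$. Then $\overline{\mathcal S\bar\chi}\;\mathcal SF=\E[\chi F]\,\mathcal N_T$, where
$$\mathcal N_t=\exp\Big(i\int_0^th\cdot d\bar Z+\int_0^tk\cdot dZ-i\int_0^th\cdot k\,ds\Big)$$
is a martingale with $d\langle\mathcal N,Z^l\rangle=ih_l\,\mathcal N\,dt$. By It\^o's formula, $\E[\mathcal N_T\Psi_t]=\E[\mathcal N_t\Psi_t]$ solves the equation that defines $\Phi_{0,t}(\chi)$. This proves (\ref{inter}).

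Both $\Psi_t$ and $\mathcal SX_0$ have moments of all orders. So $X_t=\mathcal S^*(\Psi_t\,\mathcal SX_0)$ is well defined, and it is continuous in $L^2$ as a function of $t$. By (\ref{inter}) it satisfies (\ref{mult}). Its complex conjugate does too, so it is real, and it is the solution.

\medskip\noindent{\bf Step 2.} We estimate this solution. For $F\in L^2(\Omega;\C)$,
\begin{equation}\label{cond}
\E'|\mathcal SF|^2=\E'\big|F\big((Q+Q')/\sqrt2\big)\big|^2 .
\end{equation}
Indeed, the two associated sesquilinear forms are continuous with values in $L^1$. On a pair $\mathcal E(h),\mathcal E(k)$ with $h,k$ real, both equal $\exp(Q(h+k)/\sqrt2-\frac14\int|h-k|^2)$.

Let $F$ be real with $|F|\le1$. Then $\E'|\mathcal SF|^2\le1$ by (\ref{cond}). Take $r\ge4$, and define $s$ by $\frac1r+\frac1s=\frac12$, so that $s-1\le e^{8/r}$. Apply H\"older's inequality given $Q$, and then the Cauchy--Schwarz and Jensen inequalities:
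$$|\E[FX_t]|=\big|\E[\overline{\mathcal SF}\,\Psi_t\,\mathcal SX_0]\big|\le\E\big[(\E'|\Psi_t|^r)^{1/r}(\E'|\mathcal SX_0|^s)^{1/s}\big]\le\|\Psi_t\|_{2,r}\|\mathcal SX_0\|_s .$$
With (\ref{hyp}), this gives
\begin{equation}\label{upper}
\E|X_t|\le Ce^{4n/r}\|\Psi_t\|_{2,r}\|X_0\|_2 .
\end{equation}
Choose $r=4+n$, $r=4+n^{3/4}$ and $r=4+n^{1/2}$ in types I, II and III respectively. By Proposition \ref{mixed}, the factor in front of $\|X_0\|_2$ is then at most
$$C(1+n)^{d-1},\qquad Ce^{Cn^{1/4}},\qquad Ce^{Cn^{1/2}}.$$

For general $X_0$, add the solutions with initial conditions $J_nX_0$. In type I the series converges in $L^1$ if $\sum_n(1+n)^{2d}\|J_nX_0\|_2^2<\infty$, that is, if $X_0\in\D^{2d,2}$. In the other types it converges if $X_0\in\mathcal G^\theta_{c_2}$ and $c_2$ is large. The sum satisfies (\ref{weak}). This proves the first assertion and (a).

\medskip\noindent{\bf Step 3.} Fix $T'\le T$. We show that there are $c_0>0$, a sequence $\tau\to0$, and tests on $[0,T'/2]$ whose smoothed matrices have norm at least
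\begin{equation}\label{lower}
\exp\big(c_0\,\tau^{-\theta/(1-\theta)}\big).
\end{equation}

In type II, take $k,l,\beta,\gamma$ from Lemma \ref{alg}. Apply Lemma \ref{two} with $\rho=\epsilon$ and with the controls $h=e_k/\sqrt\epsilon$ and $h'=\beta e_l/\epsilon$. Then
$$\kappa=-ie^{-2},\qquad\Phi=\Id+i\sqrt\epsilon A_k+O(\epsilon),\qquad\Gamma=\gamma+O(\epsilon),$$
and (\ref{twoM}) becomes
$$M=\Id+\tfrac12e^{-2}\sqrt\epsilon\,(A_k-\gamma^{-1}A_k\gamma)+O(\epsilon).$$
Each of $g_\pm$ is a combination of two characters, whose step functions have squared $L^2$ norm $O(1/\epsilon)$. Also $\U g_\pm$ is bounded uniformly in $\epsilon$. So (\ref{smooth}) gives $|M^\tau-M|\le C\tau/\epsilon$.

Put $\tau=c\,\epsilon^{3/2}$, with $c$ small and fixed. Eigenvalues depend continuously on the matrix. Hence, for small $\epsilon$, the matrix $(M^\tau-\Id)/\sqrt\epsilon$ has an eigenvalue with real part at least some fixed $c'>0$. So $M^\tau$ has spectral radius at least $1+c'\sqrt\epsilon$.

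Now take $\epsilon=T'/(6n)$ and multiply $n$ translates of this test. By Lemma \ref{prod}, the product has smoothed matrix $(M^\tau)^n$, and
$$|(M^\tau)^n|\ge(1+c'\sqrt\epsilon)^n\ge\exp(c_0\tau^{-1/3}).$$

In type III, let $\gamma=e^{i\beta_JA_{k_J}}\cdots e^{i\beta_1A_{k_1}}$ have spectral radius greater than $1$. Take the single character with $h=\beta_je_{k_j}/\epsilon$ on the $j$th of $J$ consecutive intervals of length $\epsilon$. By (\ref{single}) and (\ref{smooth}), $M^\tau=\gamma+O(\epsilon+\tau/\epsilon)$. For $\tau=c\,\epsilon$, with $c$ and $\epsilon$ small, its spectral radius is at least $1+c'$. Take $\epsilon=T'/(2Jn)$ and multiply $n$ translates. The resulting smoothed matrix has norm at least $(1+c')^n\ge\exp(c_0/\tau)$. This proves (\ref{lower}).

\medskip\noindent{\bf Step 4.} Let $\mathcal X=\D_b^\infty\cap\mathcal G_c^{\theta'}$. Suppose that the initial conditions with a solution on $[0,T']$ are not meagre in $\mathcal X^d$. Every continuous seminorm on $\mathcal X$ involves only finitely many derivatives. So Lemma \ref{bound}, (\ref{mehler}), (\ref{gev}) and (\ref{lower}) give $C$ and $j$ such that
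$$\exp\big(c_0\tau^{-\frac\theta{1-\theta}}\big)\le C\tau^{-j}+C\exp\big((2c)^{\frac1{1-\theta'}}\tau^{-\frac{\theta'}{1-\theta'}}\big)$$
along a sequence $\tau\to0$. For $\mathcal X=\D_b^\infty$ the last term is absent.

This inequality is impossible if $\theta'=\theta$ and $(2c)^{1/(1-\theta)}<c_0$. Taking $T'=T$, we obtain (b). It is also impossible if $\theta'<\theta$, or if the last term is absent, whatever $T'$ is. Taking the union over $T'=T/n$, we obtain (c).
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{mixed}. A change of basis of $\C^d$ affects only the constants, so we allow complex matrices in (\ref{Psi}).

It\^o's formula gives $\frac d{dt}\E|\Psi_tx|^r\le Cr^2\,\E|\Psi_tx|^r$ for $x\in\C^d$. Hence
\begin{equation}\label{crude}
\|\Psi_t\|_{2,r}\le\|\Psi_t\|_r\le Ce^{Crt},
\end{equation}
which is the third bound. The main point is the following lemma.

\begin{lemma}\label{herm}
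Let the $A_k$ be Hermitian and let $B$ be arbitrary. Then $\|\Psi_t\|_{2,r}\le C\exp(Cr^{1/3})$ for $t\le T$ and $r\ge4$.
\end{lemma}

\begin{proof}
Put $H_k=A_k/\sqrt2$, and fix $0<\eta\le1/4$. Let $\Theta$ be the invertible matrix process that solves
$$d\Theta=\sum_kH_k\Theta\,dQ^k,\qquad\Theta_0=\Id.$$
By Doob's inequality, $\E\sup_{s\le t}|\Theta_s-\Id|^2\le Ct$ for $t\le1$. So there is $c\in(0,1]$, independent of $\eta$, such that
\begin{equation}\label{exit}
P\Big(\sup_{s\le c\eta^2}|\Theta_s-\Id|\ge\eta\Big)\le\tfrac12 .
\end{equation}
Define $\sigma_0=0$, $\Theta^j_t=\Theta_t\Theta_{\sigma_j}^{-1}$ and
$$\sigma_{j+1}=(\sigma_j+c\eta^2)\wedge\inf\{t>\sigma_j:|\Theta_t^j-\Id|\ge\eta\}.$$
Let $K$ be the number of $j\ge0$ with $\sigma_j\le T$. All these objects depend only on $Q$.

\medskip\noindent{\bf (1)} We first argue conditionally on $Q$. Fix $x\in\C^d$, and put $Y_t=(\Theta^j_t)^{-1}\Psi_tx$ on $[\sigma_j,\sigma_{j+1}]$. Since $Q$ and $Q'$ have no covariation,
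$$dY=\tilde BY\,dt+i\sum_k\tilde H_kY\,dQ'^k,\qquad\tilde B=(\Theta^j)^{-1}B\Theta^j,\quad\tilde H_k=(\Theta^j)^{-1}H_k\Theta^j .$$
Given $Q$, this is a linear equation with deterministic coefficients. They satisfy $|\tilde B|\le C$ and $|\tilde H_k-H_k|\le C\eta$. We have
$$d|Y|^2=\Big(2\re\langle Y,\tilde BY\rangle+\sum_k|\tilde H_kY|^2\Big)dt+2\sum_k\re\langle Y,i\tilde H_kY\rangle\,dQ'^k .$$
Because $H_k$ is Hermitian, $|\re\langle Y,i\tilde H_kY\rangle|\le C\eta|Y|^2$. It\^o's formula therefore gives
$$\frac d{dt}\E'|Y_t|^r\le C(r+r^2\eta^2)\,\E'|Y_t|^r .$$
Moreover, $Y_{\sigma_j}=\Psi_{\sigma_j}x$ and $|\Psi_tx|\le(1+\eta)|Y_t|$. Iterating over the intervals, we obtain, for $t\le T$,
\begin{equation}\label{condbound}
(\E'|\Psi_tx|^r)^{1/r}\le(1+\eta)^K\exp\big(CT(1+r\eta^2)\big)|x| .
\end{equation}

\noindent{\bf (2)} We now average over $Q$. By the strong Markov property, the gaps $\sigma_{j+1}-\sigma_j$ are independent. By (\ref{exit}), each equals $c\eta^2$ with probability at least $1/2$. So $K$ is stochastically dominated by the number of fair coin tosses needed to see $n_0=\lfloor T/(c\eta^2)\rfloor+1$ heads. With $a=(1+\eta)^2\le25/16$,
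$$\E(1+\eta)^{2K}\le\Big(\frac a{2-a}\Big)^{n_0}\le(1+C\eta)^{n_0}\le e^{C/\eta}.$$
Combine this with (\ref{condbound}) and sum over a basis of vectors $x$. We find
$$\|\Psi_t\|_{2,r}\le C\exp(C/\eta+Cr\eta^2).$$
The choice $\eta=r^{-1/3}/4$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mixed}]
By (\ref{crude}) and Lemma \ref{herm}, it remains to treat types I and II with $B=0$. Choose a basis in which the $A_k$ are block upper triangular with $\ell\le d$ Hermitian diagonal blocks. In type I we take all blocks of size one.

The matrix $\Psi_t$ has the same block form, and its diagonal blocks solve (\ref{Psi}) for the diagonal blocks of the $A_k$. Let $\Delta(r)\ge1$ bound the $\|\cdot\|_{2,r}$ norm of the block diagonal part of $\Psi_s$ for all $s\le T$. In type II, Lemma \ref{herm} allows $\Delta(r)=C\exp(Cr^{1/3})$. In type I, each diagonal entry is $\exp(\sum_ka_kZ^k_s)$ with real $a_k$. Its modulus $\exp(\sum_ka_kQ_s^k/\sqrt2)$ does not depend on $Q'$, so we can take $\Delta(r)=C$.

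Split $[0,t]$ into $n=\lceil r\rceil$ equal intervals, and write $\Psi_t$ as the product of the $n$ solution matrices over these intervals. Write each factor as its block diagonal part plus its strictly block upper triangular part. By (\ref{crude}), the latter has $\|\cdot\|_{2,r}$ norm at most $C$.

Expand the product. A term with $\ell$ or more strictly triangular factors vanishes, so at most $Cn^{\ell-1}$ terms remain. Each of them is a product of at most $\ell-1$ strictly triangular factors and at most $\ell$ runs of block diagonal factors. A run is the block diagonal part of the solution matrix over one time interval, so its norm is at most $\Delta(r)$.

The norm $\|\cdot\|_{2,r}$ is submultiplicative on factors that depend on the increments of $(Q,Q')$ over disjoint intervals. Therefore
$$\|\Psi_t\|_{2,r}\le Cr^{\ell-1}\Delta(r)^\ell,$$
which gives the first two bounds.
\end{proof}

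\end{document}
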